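\documentclass[12pt]{amsart}
\usepackage{geometry,mathtools,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\codim}{codim}
\newcommand{\oh}{\overline h}
\newcommand{\uh}{\underline h}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\mathrm d}

\title[An exact criterion for the Brin--Katok formula]{A necessary and sufficient condition for the Brin--Katok formula on non-compact spaces, and an application}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

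\begin{abstract}
We prove that the upper Brin--Katok local entropy of a measurable random dynamical system on a Polish space is, at almost every point, either equal to the measure-theoretic entropy or infinite. This yields a necessary and sufficient integrability condition for the local entropy formula, with no assumption on the regularity of the maps or the geometry of the space. It contains the recent theorem of Lian and Zhang. As an application, we obtain the Margulis--Ruelle inequality for $C^1$ systems on arbitrary Riemannian manifolds from an integrability condition on the first derivative alone. Finally, we show that every failure of the formula allowed by the dichotomy occurs for a smooth diffeomorphism of a complete manifold satisfying Oseledets' integrability condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a continuous map of a compact metric space, Brin and Katok \cite{BK} showed that the entropy of an invariant measure is the exponential rate at which the measure of small Bowen balls decays. Zhu \cite{Zhu} extended their formula to random dynamical systems.

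On a non-compact space the rate of decay is still at least the entropy (see \cite{Riq18}). The usual proof of the opposite inequality needs finite partitions of small diameter, and these need not exist. Using a partition of Ledrappier \cite{Led}, Riquelme \cite{Riq18} proved that the lower local entropy equals the entropy for ergodic measures of Lipschitz maps of complete Riemannian manifolds. He proved the same for the upper local entropy computed along returns to compact sets. Lian and Zhang \cite{LZ} recently obtained the full formula for $C^1$ random dynamical systems on a complete Riemannian manifold, over an invertible base, provided that
\begin{equation}\label{LZcond}
\mathbf L(\omega,x):=\log^+\sup_{y\in B(x,1)}|\dd_y\varphi_\omega|\quad\text{is $\mu$-integrable.}
\end{equation}
They also constructed a diffeomorphism with finite entropy and infinite upper local entropy.

In this paper we determine exactly when the formula holds. It turns out that an infinite upper local entropy is the only possible obstruction (Theorem \ref{dichotomy}). Any exponential lower bound for the measure of Bowen balls, however crude, therefore improves to the sharp one. This needs no manifold structure, no continuity of the maps and no invertibility of the base.

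As in \cite{Led,LZ}, the proof uses Ma\~n\'e's idea \cite{Mane} of adapting a partition to the return times to a set. In those works the atoms are small in the metric of the space, and the derivative and the dimension are used to count them. Our atoms are instead cut out by Bowen balls whose centers are sampled from the invariant measure, as in Shannon's random coding argument \cite{Sha}. The entropy of the partition is then controlled by the measure of Bowen balls alone.

\subsection{Brin--Katok local entropy formula}
Throughout, $(M,d)$ is a separable metric space which is a Borel subset of its completion. Any connected Riemannian manifold, complete or not, is an example. The base $(\Omega,\mathscr F,\mathbb P,\theta)$ is a measure-preserving system on a Polish probability space. It need not be invertible or ergodic.

\begin{definition}
A \emph{random dynamical system} (RDS) is given by a Borel map $(\omega,x)\mapsto\varphi_\omega x$ from $X:=\Omega\times M$ to $M$. We put
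\[
\varphi^n_\omega=\varphi_{\theta^{n-1}\omega}\circ\dots\circ\varphi_\omega,\qquad \Phi(\omega,x)=(\theta\omega,\varphi_\omega x).
\]
The pair $(\varphi,\mu)$ is a \emph{measure-preserving RDS} if $\mu$ is a $\Phi$-invariant probability measure on $X$ with marginal $\mathbb P$. Its sample measures on $M$ are denoted by $\mu_\omega$.
\end{definition}

We always write $z=(\omega,x)$, and $E_\omega$ is the fiber of a set $E\subset X$. The Bowen ball $B(z,n,\epsilon)$ is the open ball of center $x$ and radius $\epsilon$ for the metric
\[
d_n^\omega(x,y)=\max_{0\le i<n}d(\varphi^i_\omega x,\varphi^i_\omega y).
\]
The upper local entropy is defined by
\[
\oh(z,\epsilon)=\limsup_{n\to\infty}-\frac1n\log\mu_\omega(B(z,n,\epsilon)),\qquad \oh(z)=\lim_{\epsilon\to0}\oh(z,\epsilon).
\]
The quantities $\uh(z,\epsilon)$ and $\uh(z)$ are defined with $\liminf$. Let $h(z)\in[0,\infty]$ be the pointwise measure-theoretic entropy, recalled in Section \ref{sec:ent}. It is an invariant function whose integral is the entropy $h_\mu(\varphi)$ of the RDS. We say that \emph{the Brin--Katok formula holds} if $\uh=\oh=h$ almost everywhere.

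\begin{thm}\label{dichotomy}
For every measure-preserving RDS $(\varphi,\mu)$ and $\mu$-a.e.\ $z$,
\[
h(z)\le\uh(z)\le\oh(z)\qquad\text{and}\qquad\oh(z)\in\{h(z),+\infty\}.
\]
Moreover, for each $\epsilon>0$ we have $\oh(z,2\epsilon)\le h(z)$ at $\mu$-a.e.\ $z$ with $\oh(z,\epsilon)<\infty$.
\end{thm}

In particular, the formula holds automatically on the invariant set $\{h=\infty\}$. On its complement, the formula is equivalent to an integrability condition. Let $\tau_A(z)=\min\{n\ge1:\Phi^nz\in A\}$. We call a measurable set $A\subset X$ \emph{$\epsilon$-admissible} if
\begin{equation}\label{adm}
\int_A-\log\mu_\omega\big(B(z,\tau_A(z),\epsilon)\big)\,\dd\mu(z)<\infty .
\end{equation}

\begin{thm}\label{criterion}
Let $(\varphi,\mu)$ be a measure-preserving RDS with $h<\infty$ almost everywhere. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item The Brin--Katok formula holds.
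\item For every $\epsilon>0$, $\oh(z,\epsilon)<\infty$ for $\mu$-a.e.\ $z$.
\item For every $\epsilon>0$, there are countably many $\epsilon$-admissible sets whose union is visited by almost every forward orbit.
\end{enumerate}
The implications {\rm(b)}$\Leftrightarrow${\rm(c)}$\Rightarrow${\rm(a)} hold without the assumption $h<\infty$.
\end{thm}

For ergodic $\mu$, condition (c) asks for a single $\epsilon$-admissible set of positive measure for each $\epsilon$. To compare with \eqref{LZcond}, consider the following condition, which says that typical orbits separate at most exponentially fast.

\begin{enumerate}
\item[(L)] There are measurable sets $\Lambda_1\subset\Lambda_2\subset\cdots$ with $\mu(\Lambda_c)\to1$ such that
\[
\min\{1,d(\varphi^n_\omega x,\varphi^n_\omega y)\}\le e^{cn}d(x,y)
\]
for all $n\ge0$ and all $(\omega,x),(\omega,y)\in\Lambda_c$.
\end{enumerate}

\begin{corollary}\label{lip}
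Assume {\rm(L)}, and assume that
\begin{equation}\label{dim}
\limsup_{r\to0}\frac{\log\mu_\omega(B(x,r))}{\log r}<\infty\quad\text{for $\mu$-a.e.\ $z$,}
\end{equation}
as is always the case on a Riemannian manifold. Then the Brin--Katok formula holds, and $h<\infty$ almost everywhere.
\end{corollary}

\begin{remark}\label{checkL}
Put $\bar d=\min\{1,d\}$. Suppose that there is an integrable $g:X\to[0,\infty]$ such that
\begin{equation}\label{twopoint}
\bar d(\varphi_\omega x,\varphi_\omega y)\le e^{g(\omega,x)+g(\omega,y)}\,\bar d(x,y)\qquad(x\ne y).
\end{equation}
This is a truncated form of the Lusin--Lipschitz condition of \cite{BCJ}. By iteration and Birkhoff's theorem, (L) holds with
\[
\Lambda_c=\Big\{z:\sum_{i<n}g(\Phi^iz)\le cn/2\text{ for all }n\Big\}.
\]
Next suppose that $d(\varphi_\omega x,\varphi_\omega y)\le e^{L(z)}d(x,y)$ whenever $d(x,y)<\rho(z)\le1$, where $L\ge0$ and $\log\rho$ are integrable. Then \eqref{twopoint} holds with $g=L-\log\rho$. Condition \eqref{LZcond} gives this with $\rho=1$, so Corollary \ref{lip} contains the local entropy formula of \cite{LZ}.
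\end{remark}

\begin{remark}
For the shift on $\mathbb N^{\mathbb N}$, Bowen balls are cylinders. Theorem \ref{dichotomy} thus shows that the conclusion of the Shannon--McMillan--Breiman theorem holds for any countable partition, even one of infinite entropy, at almost every point where the normalized information stays bounded. See Pitskel' \cite{Pit} for earlier work on such partitions.
\end{remark}

\begin{remark}
The relations between $h$, $\uh$ and $\oh$ in Theorem \ref{dichotomy} cannot be improved. By Theorem \ref{examples}, every triple $(h,\uh,\oh)=(a,b,\infty)$ with $0\le a<\infty$ and $a\le b\le\infty$ is realized by a smooth diffeomorphism of a complete manifold. In particular, there is no dichotomy for $\uh$. The examples also show that one can neither remove the supremum in \eqref{LZcond} nor replace $L^1$ there by weak $L^1$.
\end{remark}

\subsection{Margulis--Ruelle inequality}
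The Margulis--Ruelle inequality \cite{Rue} can fail on non-compact manifolds \cite{Riq17}. Liao and Qiu \cite{LiaoQiu} proved it under a H\"older-type distortion bound and integrability conditions involving the geometry of the manifold. Lian and Zhang \cite{LZ} proved it for $C^2$ random systems, assuming \eqref{LZcond}, its analogue for the second derivative, and the log-integrability of a regular radius of the exponential map. Bru\'e, Colombo and Johansson \cite{BCJ} treated Lusin--Lipschitz maps of the torus with an absolutely continuous invariant measure. For Banach spaces, in the presence of a compact invariant set, see Thieullen \cite{Thi} and Li and Shu \cite{LiShu}.

Let $M$ be a Riemannian manifold or a separable Banach space. On a manifold we write $y-x$ for $\exp_x^{-1}y$ when $y$ is near $x$. We need only a weak form of differentiability.

\begin{enumerate}
\item[(D)] There are measurable sets $X_1\subset X_2\subset\cdots$ with $\mu(X_j)\to1$, and a strongly measurable family of bounded linear maps $D_z:T_xM\to T_{\varphi_\omega x}M$, such that for $z\in X_j$,
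\[
\varphi_\omega y-\varphi_\omega x=D_z(y-x)+o(d(x,y))\quad\text{as $y\to x$ within $(X_j)_\omega$.}
\]
\end{enumerate}

This holds if $\varphi_\omega$ is differentiable at $x$ for $\mu$-a.e.\ $z$. Put $D^n_z=D_{\Phi^{n-1}z}\cdots D_z$ and $\lambda(z,v)=\limsup_n\frac1n\log|D_z^nv|$. The sum of the positive Lyapunov exponents, counted with multiplicity, is
\[
\lambda^+_\Sigma(z)=\int_0^\infty\codim\{v:\lambda(z,v)\le t\}\,\dd t .
\]
We call $z$ \emph{quasi-compact} if $\|D_z^n|_V\|\to0$ for some closed subspace $V\subset T_xM$ of finite codimension. On a Riemannian manifold every point is quasi-compact, with $V=\{0\}$.

\begin{thm}\label{ruelle}
Under {\rm(L)} and {\rm(D)}, we have $h(z)\le\oh(z)\le\lambda_\Sigma^+(z)$ at $\mu$-a.e.\ quasi-compact point. In particular, every $C^1$ measure-preserving RDS on a Riemannian manifold that satisfies \eqref{LZcond} also satisfies
\[
h_\mu(\varphi)\le\int_X\lambda^+_\Sigma\,\dd\mu .
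\]
\end{thm}

Thus the second derivative, the regular radius and completeness can all be removed from the inequality in \cite{LZ}. For example, the inequality holds for the geodesic flow of every complete manifold of bounded sectional curvature, since the Jacobi equation bounds the derivative of the time-one map in the Sasaki metric. In \cite{Riq18} this was proved for pinched negative curvature with bounded derivatives. Together with Theorem \ref{dichotomy}, Theorem \ref{ruelle} also gives the Brin--Katok formula in Banach spaces under (L) and (D), at almost every quasi-compact point with $\lambda^+_\Sigma<\infty$.

Section \ref{sec:ent} collects the facts about entropy that we use. The two inequalities behind Theorem \ref{dichotomy} are proved in Sections \ref{sec:lower} and \ref{sec:upper}, and the latter section ends with the proofs of Theorem \ref{criterion} and Corollary \ref{lip}. Theorem \ref{ruelle} is proved in Section \ref{sec:ruelle}, and the counterexamples are built in Section \ref{sec:ex}.

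\section{Entropies for measurable random dynamical systems}\label{sec:ent}

In this section we define $h(z)$ and record a covering bound for the local entropy. We will use Kac's inequality $\int_A\tau_A\,\dd\mu\le1$ and the invariance of $\mu|_A$ under the first return map, both of which hold for every measure-preserving map. We will also use the bound
\begin{equation}\label{binom}
\sum_{q\le tn}\binom nq\le e^{n\mathsf H(t)}\quad(0<t\le1/2),\qquad \mathsf H(t)=-t\log t-(1-t)\log(1-t).
\end{equation}

\subsection{Measure-theoretic entropy}
Let $\mathscr G$ be the pull-back of $\mathscr F$ to $X$, so that $\Phi^{-1}\mathscr G\subset\mathscr G$. For a countable measurable partition $\alpha$ of $X$, let $\alpha^n=\bigvee_{i<n}\Phi^{-i}\alpha$, and let $\alpha^n_\omega(x)$ be the $\omega$-fiber of the atom of $\alpha^n$ containing $z$. Partitions of $M$ are also regarded as partitions of $X$. Put
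\[
h_\mu(\varphi,\alpha)=\lim_{n\to\infty}\frac1nH_\mu(\alpha^n\mid\mathscr G),\qquad h_\mu(\varphi)=\sup_\alpha h_\mu(\varphi,\alpha),
\]
where $\alpha$ ranges over the partitions with $H_\mu(\alpha\mid\mathscr G)<\infty$. Fix an increasing sequence $(\xi_m)$ of finite partitions of $M$ that generates the Borel $\sigma$-algebra. Then $h_\mu(\varphi)=\lim_m h_\mu(\varphi,\xi_m)$ by \cite[Chapter 0, Theorem 4.5]{LiuQian}.

We use the conditional Shannon--McMillan--Breiman theorem (cf.\ \cite{Bog}) in the following form.

\begin{thm}\label{smb}
If $H_\mu(\alpha)<\infty$, then $-\frac1n\log\mu_\omega(\alpha^n_\omega(x))$ converges almost everywhere and in $L^1$ to an invariant function $h(\alpha,z)$ with integral $h_\mu(\varphi,\alpha)$.
\end{thm}

The classical proof does not require $\theta$ to be invertible. Indeed, in the natural extension of $\Phi$, the chain rule for information functions gives
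\[
I(\alpha^n\mid\mathscr G)=\sum_{i<n}I(\alpha\mid\mathscr G_i)\circ\Phi^i,\qquad \mathscr G_i=\Phi^i\mathscr G\vee\bigvee_{j=1}^i\Phi^j\alpha .
\]
The $\sigma$-algebras $\mathscr G_i$ increase. Hence $I(\alpha\mid\mathscr G_i)$ converges almost everywhere, and its supremum over $i$ is integrable by the Chung--Neveu lemma. Breiman's ergodic theorem then applies.

We define $h(z)=\lim_m h(\xi_m,z)$. By monotone convergence, $\int h\,\dd\mu=h_\mu(\varphi)$. The next lemma shows in particular that $h$ does not depend on the choice of $(\xi_m)$.

\begin{lemma}\label{dominate}
If $H_\mu(\alpha)<\infty$, then $h(\alpha,z)\le h(z)$ almost everywhere.
\end{lemma}

\begin{proof}
We have $(h(\alpha,z)-h(z))^+\le h(\alpha\vee\xi_m,z)-h(\xi_m,z)$. Since $\Phi^{-1}\mathscr G\subset\mathscr G$, the integral of the right side is
\[
\lim_{n\to\infty}\frac1nH_\mu(\alpha^n\mid\xi_m^n\vee\mathscr G)\le H_\mu(\alpha\mid\xi_m\vee\mathscr G).
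\]
This tends to $0$, because the $\sigma$-algebras $\xi_m\vee\mathscr G$ increase to the full $\sigma$-algebra.
\end{proof}

\subsection{Local entropies}
If $\beta$ is a countable Borel partition of $M$ into sets of diameter less than $\epsilon$, then $\beta^n_\omega(x)\subset B(z,n,\epsilon)$. Hence, for almost every $z$, all Bowen balls at $z$ have positive $\mu_\omega$-measure.

\begin{lemma}\label{cover}
Fix $\omega$, a Borel set $E\subset M$, and constants $K,s\ge0$. Suppose that for every $n$ the set $E$ is covered by at most $Ke^{sn}$ sets of $d_n^\omega$-diameter less than $\epsilon$. Then $\oh(z,\epsilon)\le s$ for $\mu_\omega$-a.e.\ $x\in E$.
\end{lemma}

\begin{proof}
Let $Z_n=\{x\in E:\mu_\omega(B(z,n,\epsilon))<n^{-2}e^{-sn}\}$. Each covering set that meets $Z_n$ lies in a Bowen ball centered in $Z_n$. So $\mu_\omega(Z_n)\le Kn^{-2}$, and the Borel--Cantelli lemma applies.
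\end{proof}

The covering sets in this lemma need not be measurable, and need not depend measurably on $\omega$.

\section{Lower bound for the measure-theoretic entropy}\label{sec:lower}

This section contains the main step of the paper.

\begin{thm}\label{key}
Let $A$ be $\epsilon$-admissible. For almost every $z$ whose forward orbit meets $A$, the number $\oh(z,2\epsilon)$ is finite and at most $h(z)$.
\end{thm}

\subsection{Construction of the partition}

\begin{lemma}\label{partition}
Let $A$ be $\epsilon$-admissible. There is a countable partition $\alpha$ of $X$ with $H_\mu(\alpha)<\infty$ such that the following holds for almost every $z$. If $\Phi^kz\in A$ and $y\in\alpha^n_\omega(x)$, then
\[
d(\varphi^i_\omega x,\varphi^i_\omega y)<2\epsilon\qquad\text{for }k\le i<n .
\]
\end{lemma}

\begin{proof}
Since $M$ is a standard Borel space, there is a measurable map $\zeta:\Omega\times[0,1]\to M$ such that $\zeta(\omega,\cdot)$ sends Lebesgue measure to $\mu_\omega$ \cite[Lemma 3.22]{Kal}. Let $u=(u_j)_{j\ge1}$ be independent uniform random variables in $[0,1]$. For $z\in A$ with $\tau_A(z)<\infty$, put
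\[
J_u(z)=\inf\big\{j\ge1:\zeta(\omega,u_j)\in B(z,\tau_A(z),\epsilon)\big\}.
\]
This function is jointly measurable in $(u,z)$. For almost every fixed $z$, it is a geometric random variable with mean $1/\mu_\omega(B(z,\tau_A(z),\epsilon))$. By Fubini's theorem, Jensen's inequality and \eqref{adm},
\[
\mathbb E\int_A\log J_u\,\dd\mu\le\int_A-\log\mu_\omega\big(B(z,\tau_A(z),\epsilon)\big)\,\dd\mu<\infty .
\]
Fix a sequence $u$ for which $J=J_u$ satisfies $\int_A\log J\,\dd\mu<\infty$.

Let $\alpha$ consist of $X\setminus A$, the sets
\[
A_{m,j}=\{z\in A:\tau_A(z)=m,\ J(z)=j\}\qquad(m,j\ge1),
\]
and the remaining null subset of $A$. Give $X\setminus A$ the weight $1/2$ and $A_{m,j}$ the weight $1/(8m^2j^2)$. These weights sum to less than $1$, so Gibbs' inequality gives
\[
H_\mu(\alpha)\le\log8+2\int_A(\log\tau_A+\log J)\,\dd\mu .
\]
This is finite by Kac's inequality and the choice of $u$.

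Let $z$ be a point whose forward orbit avoids the null atom, and let $k,i,n,y$ be as in the statement. Let $t\in[k,i]$ be the last time up to $i$ at which $\Phi^tz\in A$, say $\Phi^tz\in A_{m,j}$. Then $i<t+m$. Since $t<n$, the point $\Phi^t(\omega,y)$ also lies in $A_{m,j}$. Hence both $\varphi_\omega^tx$ and $\varphi^t_\omega y$ are at $d_m^{\theta^t\omega}$-distance less than $\epsilon$ from the same point $\zeta(\theta^t\omega,u_j)$. The triangle inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{key}}
Let $\alpha$ be given by Lemma \ref{partition}. It remains to handle the times before the first visit to $A$. Let $\beta$ be a countable Borel partition of $M$ into sets of diameter less than $2\epsilon$; it may have infinite entropy. Fix $k\ge0$ and an atom $Q$ of $\beta^k$, with $Q=X$ if $k=0$. For almost every $z\in Q\cap\Phi^{-k}A$ and all $n$,
\[
\alpha^n_\omega(x)\cap Q_\omega\subset B(z,n,2\epsilon).
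\]
Summing over the atoms of $\alpha^n$ gives
\[
\mu_\omega\big\{x\in Q_\omega:\mu_\omega(\alpha^n_\omega(x)\cap Q_\omega)<n^{-2}\mu_\omega(\alpha^n_\omega(x))\big\}\le n^{-2}.
\]
By the Borel--Cantelli lemma, for almost every $z\in Q\cap\Phi^{-k}A$ and all large $n$,
\[
\mu_\omega(B(z,n,2\epsilon))\ge n^{-2}\mu_\omega(\alpha^n_\omega(x)).
\]
Theorem \ref{smb} now gives $\oh(z,2\epsilon)\le h(\alpha,z)<\infty$, and $h(\alpha,z)\le h(z)$ by Lemma \ref{dominate}. There are only countably many pairs $(k,Q)$, so the theorem follows. \qed

\section{Upper bound for the measure-theoretic entropy}\label{sec:upper}

The opposite inequality follows from the counting argument of Katok \cite{Kat} and Brin and Katok \cite{BK}, which is also used in \cite{LZ}. We give the proof because our setting is more general. We then deduce the results on the local entropy formula.

\begin{proposition}\label{easy}
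For every measure-preserving RDS, $h\le\uh$ almost everywhere.
\end{proposition}

\begin{proof}
Let $\xi=\{P_1,\dots,P_p\}$ be a Borel partition of $M$ and let $0<\delta<1/4$. Choose compact sets $F_j\subset P_j$ whose union $F$ satisfies $\mu(\Omega\times F)>1-\delta^2$. Choose $\epsilon>0$ smaller than their mutual distances. Put
\[
G_n=\big\{z:\#\{i<n:\varphi^i_\omega x\notin F\}\le\delta n\big\}.
\]
By Birkhoff's theorem and Markov's inequality, the set $G$ of points that lie in $G_n$ for all large $n$ has measure at least $1-\delta$.

If $x,y\in(G_n)_\omega$ and $d^\omega_n(x,y)<\epsilon$, then the $\xi$-names of length $n$ of $x$ and $y$ differ in at most $2\delta n$ places. By \eqref{binom}, for $z\in G_n$ the set $B(z,n,\epsilon)\cap(G_n)_\omega$ therefore meets at most $e^{\eta n}$ atoms of $\xi^n$, where $\eta=\mathsf H(2\delta)+2\delta\log p$.

Fix $\omega$ and a rational $s>0$. Let $Z_n$ be the set of $x\in(G_n)_\omega$ such that
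\[
\mu_\omega(B(z,n,\epsilon/2))\ge e^{-sn}\quad\text{and}\quad\mu_\omega(\xi^n_\omega(x))\le e^{-(s+\eta+\delta)n}.
\]
A maximal subset of $Z_n$ with mutual $d_n^\omega$-distances at least $\epsilon$ has at most $e^{sn}$ points, and the Bowen balls of radius $\epsilon$ around these points cover $Z_n$. So $Z_n$ meets at most $e^{(s+\eta)n}$ atoms of $\xi^n$, and $\mu_\omega(Z_n)\le e^{-\delta n}$.

A point of $G$ with $\uh(z,\epsilon/2)<s$ and $h(\xi,z)>s+\eta+\delta$ has $x\in Z_n$ for infinitely many $n$. By the Borel--Cantelli lemma, such points form a null set. Hence $h(\xi,z)\le\uh(z)+\eta+\delta$ almost everywhere on $G$. Let $\delta\to0$, and then take $\xi=\xi_m$ with $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{dichotomy} and \ref{criterion}]
Fix $\epsilon>0$, and for $c\in\mathbb N$ put
\[
A_c=\{z:\mu_\omega(B(z,n,\epsilon))\ge e^{-cn}\text{ for all }n\ge1\}.
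\]
The integral \eqref{adm} for $A_c$ is at most $c\int_{A_c}\tau_{A_c}\,\dd\mu\le c$, so $A_c$ is $\epsilon$-admissible. Since Bowen balls have positive measure almost everywhere,
\begin{equation}\label{union}
\bigcup_cA_c=\{z:\oh(z,\epsilon)<\infty\}\pmod\mu .
\end{equation}
By Theorem \ref{key}, $\oh(z,2\epsilon)\le h(z)$ almost everywhere on this set. Taking $\epsilon=1/m$, we get $\oh(z)\le h(z)$ at almost every point where all the numbers $\oh(z,1/m)$ are finite. Together with Proposition \ref{easy}, this proves Theorem \ref{dichotomy} and the implication (b)$\Rightarrow$(a).

The implication (b)$\Rightarrow$(c) follows from \eqref{union}, and (c)$\Rightarrow$(b) follows from Theorem \ref{key}. Finally, (a)$\Rightarrow$(b) holds when $h<\infty$ almost everywhere, because $\oh(z,\epsilon)\le\oh(z)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lip}]
By (L) and \eqref{dim}, almost every point lies in one of the sets
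\[
E^c=\{z\in\Lambda_c:\mu_\omega(B(x,r))\ge r^c\text{ for all }0<r\le1/2\}.
\]
For $r\le1/2$, a maximal $2r$-separated subset of $E^c_\omega$ has at most $r^{-c}$ points. So $E^c_\omega$ is a union of at most $r^{-c}$ sets of diameter at most $4r$. Take $\epsilon<1$ and $r=\epsilon e^{-cn}/5$. By (L), these sets have $d_n^\omega$-diameter less than $\epsilon$. Lemma \ref{cover} gives $\oh\le c^2$ almost everywhere on $E^c$, and Theorem \ref{dichotomy} applies.

On a Riemannian manifold, \eqref{dim} follows from the standard fact that the upper pointwise dimension of any finite Borel measure is almost everywhere at most $\dim M$.
\end{proof}

\section{Margulis--Ruelle inequality}\label{sec:ruelle}

In this section we prove Theorem \ref{ruelle} by means of Lemma \ref{cover}. As in Thieullen's work \cite{Thi}, we use the derivative to cover the image of a small set by still smaller sets. The linear approximation is available only along most of an orbit. Along the rest we do not subdivide at all, and we let diameters grow as (L) permits. The contraction gained on the good parts compensates for this growth.

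\subsection{A covering estimate}
The following proposition holds on any of the metric spaces $M$ that we consider.

\begin{proposition}\label{covering}
Let $A\subset X$ be measurable, and let $c,s>0$ and $n_0\in\mathbb N$. Assume the following.
\begin{enumerate}[\rm(i)]
\item $\min\{1,d(\varphi^n_\omega x,\varphi^n_\omega y)\}\le e^{cn}d(x,y)$ for all $\omega$, all $x,y\in A_\omega$ and all $n\ge0$.
\item For each $n\ge n_0$ and $\delta>0$, there are $r>0$ and a measurable $G\subset A$ with $\mu(A\setminus G)<\delta$ that have this property: if $0<\rho\le r$, then any subset of a fiber $G_\omega$ with diameter at most $\rho$ is a union of at most $e^{sn}$ sets whose images under $\varphi^n_\omega$ have diameter at most $\rho/e$.
\end{enumerate}
Then $\oh\le s$ almost everywhere on $A$.
\end{proposition}

\begin{proof}
After removing a null set, every point of $A$ returns to $A$ infinitely often. Fix $k\ge\max\{n_0,2\}$ and $\epsilon,\eta\in(0,1)$. Let $\ell(z)\ge k$ be the time of the $k$-th return of $z$ to $A$, and put $Sz=\Phi^{\ell(z)}z$. The map $S$ preserves $\mu|_A$, and $\ell$ is integrable on $A$.

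Apply (ii) to finitely many values of $n$, intersect the resulting sets with $\{\ell=n\}$, and take the union. In this way we obtain $G\subset A$ and $0<r<\epsilon$ such that
\[
\int_{A\setminus G}(c\ell+1)\,\dd\mu<\eta ,
\]
and such that, for every $n$, the set $G\cap\{\ell=n\}$ has the splitting property in (ii). Put
\[
w=\begin{cases}-1&\text{on }G,\\ c\ell&\text{on }A\setminus G,\end{cases}\qquad W_q=\sum_{i<q}w\circ S^i .
\]
The function $w+1$ is non-negative and has integral less than $\eta$. By Birkhoff's theorem and Markov's inequality, $\lim_q W_q/q<0$ outside a subset of $A$ of measure at most $\eta$. Also $\ell\circ S^q=o(q)$ almost everywhere. So, up to a set of measure at most $\eta$, the set $A$ is covered by countably many sets of the form
\[
E=\{z\in A:\ x\in U,\ W_q(z)+c\,\ell(S^qz)\le R\text{ for all }q\ge0\},
\]
where $R\in\mathbb N$ and $U\subset M$ is a Borel set of diameter at most $\rho_0:=re^{-R}$. Fix such an $E$, and fix $\omega$.

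The \emph{type} of a point $z\in A$ is the pair $(\ell(z),\mathbf 1_G(z))$. For a word $\mathbf t=(t_0,\dots,t_{q-1})$ of types, let $|\mathbf t|$ be the sum of their first entries. Let $E(\mathbf t)$ be the set of $x\in E_\omega$ such that $S^iz$ has type $t_i$ for all $i<q$. On $E(\mathbf t)$ the function $W_q$ is a constant $W(\mathbf t)$, and $\varphi_\omega^{|\mathbf t|}E(\mathbf t)$ lies in a single fiber of $A$.

Call a set $P\subset E(\mathbf t)$ a \emph{$\mathbf t$-piece} if
\[
\diam\varphi_\omega^{|\mathbf t|}P\le\rho_0e^{W(\mathbf t)}\qquad\text{and}\qquad\diam\varphi^j_\omega P\le r\quad(0\le j<|\mathbf t|).
\]
Suppose that a $\mathbf t$-piece $P$ contains a point $x$ with $\ell(S^qz)\ge m$. Then $W(\mathbf t)+cm\le R$ by the definition of $E$. Since $r<1$, assumption (i) gives
\begin{equation}\label{ahead}
\diam\varphi_\omega^{|\mathbf t|+j}P\le\rho_0e^{W(\mathbf t)+cj}\le r\qquad(0\le j\le m).
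\end{equation}

\begin{claim}
Each set $E(\mathbf t)$ is a union of at most $e^{s|\mathbf t|}$ $\mathbf t$-pieces.
\end{claim}

For the empty word, $E_\omega$ itself is a piece. For the inductive step, let $P$ be a $\mathbf t$-piece, and let $\mathbf t'$ be obtained from $\mathbf t$ by appending a type $(m,\iota)$. If $P'=P\cap E(\mathbf t')$ is not empty, it satisfies \eqref{ahead}. When $\iota=0$ we have $W(\mathbf t')=W(\mathbf t)+cm$, so $P'$ is already a $\mathbf t'$-piece. When $\iota=1$ we have $W(\mathbf t')=W(\mathbf t)-1$. In this case $\varphi_\omega^{|\mathbf t|}P'$ lies in a fiber of $G\cap\{\ell=m\}$ and has diameter at most $\rho:=\rho_0e^{W(\mathbf t)}\le r$. Splitting it as in (ii) and pulling back divides $P'$ into at most $e^{sm}$ $\mathbf t'$-pieces. This proves the claim.

Now fix $n$. Each $x\in E_\omega$ lies in $E(\mathbf t)$ for a word $\mathbf t$ of some length $q\ge0$ such that $|\mathbf t|\le n<|\mathbf t|+\ell(S^qz)$. By \eqref{ahead}, any $\mathbf t$-piece containing $x$ has $d_n^\omega$-diameter at most $r<\epsilon$. Such a word has length $q\le n/k$. It is determined by the partial sums of its first entries, which form a $q$-element subset of $\{1,\dots,n\}$, and by $q$ binary digits. By \eqref{binom}, the number of these words is at most $e^{\sigma_kn}$, where $\sigma_k=\mathsf H(1/k)+(\log2)/k$.

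Thus $E_\omega$ is covered by at most $e^{(s+\sigma_k)n}$ sets of $d_n^\omega$-diameter less than $\epsilon$. By Lemma \ref{cover}, $\oh(z,\epsilon)\le s+\sigma_k$ almost everywhere on $E$. Let $\eta\to0$, then $\epsilon\to0$, and then $k\to\infty$.
\end{proof}

\subsection{Covering numbers of the derivative}
For a bounded linear map $T$, let $\sep(T)$ be the supremum of the cardinalities of subsets of the image of the closed unit ball whose mutual distances exceed $1/20$. If $\sep(T)$ is finite, this image is a union of $\sep(T)$ sets of diameter at most $1/10$.

\begin{lemma}\label{linear}
If $z$ is quasi-compact, then $\limsup_n\frac1n\log\sep(D^n_z)\le\lambda^+_\Sigma(z)$.
\end{lemma}

\begin{proof}
Write $T_xM=F\oplus V$, where $V$ is closed, $\|D^n_z|_V\|\to0$, and $p=\dim F<\infty$. For $t\ge0$ the subspace $V_t=\{v:\lambda(z,v)\le t\}$ contains $V$. Choose a basis $v_1,\dots,v_p$ of $F$ adapted to the flag formed by the spaces $F\cap V_t$. Then $\codim V_t=\#\{i:\lambda(z,v_i)>t\}$, and hence $\lambda^+_\Sigma(z)=\sum_i\lambda(z,v_i)^+$.

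There is $K$ such that every vector in the closed unit ball has the form $\sum_i a_iv_i+v$ with $v\in V$ and $|a_i|,|v|\le K$. Take $n$ so large that $2K\|D^n_z|_V\|\le1/40$. Cut the range of each $a_i$ into intervals on which $a_iD^n_zv_i$ varies by at most $1/(40p)$. This covers the image of the unit ball by at most
\[
\prod_{i=1}^p\big(1+80pK|D^n_zv_i|\big)
\]
sets of diameter at most $1/20$. The product bounds $\sep(D^n_z)$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{ruelle}}
For $c,n_0\in\mathbb N$ and rational $s>0$, put
\[
A=\{z\in\Lambda_c:\sep(D^n_z)\le e^{sn}\text{ for all }n\ge n_0\}.
\]
This set is measurable, because $\sep$ can be computed on a countable dense subset of the unit ball. By Lemma \ref{linear} and Proposition \ref{easy}, it suffices to show that $\oh\le s$ almost everywhere on each such $A$. Assumption (i) of Proposition \ref{covering} holds by (L), so only (ii) needs checking.

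Fix $n\ge n_0$ and $\delta>0$. Choose $j$ and a compact set $K\subset M$ such that
\[
Y=A\cap(\Omega\times K)\cap\bigcap_{i<n}\Phi^{-i}X_j
\]
satisfies $\mu(A\setminus Y)<\delta$. In the manifold case we consider only radii $r$ smaller than the injectivity radius on $K$. Let $G(r)$ be the set of $z\in Y$ such that
\begin{equation}\label{approx}
d(\varphi^n_\omega y,\varphi^n_\omega y')\le|D^n_z(y-x)-D^n_z(y'-x)|+\tfrac1{10}\max\{d(x,y),d(x,y')\}
\end{equation}
for all $y,y'\in Y_\omega$ at distance at most $r$ from $x$. The set $Y\setminus G(r)$ is a projection of a Borel set, so $G(r)$ is $\mu$-measurable.

By (D) and the chain rule, the restriction of $\varphi^n_\omega$ to $Y_\omega$ has derivative $D^n_z$ at each $x\in Y_\omega$. Hence $G(r)$ increases to $Y$ as $r\to0$. Choose $r$ and a Borel set $G\subset G(r)$ with $\mu(A\setminus G)<\delta$.

Let $Q\subset G_\omega$ be non-empty with diameter at most $\rho\le r$, and pick $x\in Q$. The vectors $y-x$ with $y\in Q$ have norm at most $\rho$. So $Q$ is a union of at most $\sep(D^n_z)\le e^{sn}$ sets on each of which $D^n_z(y-x)$ varies by at most $\rho/10$. By \eqref{approx}, their images under $\varphi^n_\omega$ have diameter at most $\rho/5<\rho/e$. This proves (ii), and with it the first assertion.

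A $C^1$ system satisfies (D), and \eqref{LZcond} implies (L) by Remark \ref{checkL}. The second assertion now follows by integration. \qed

\section{Counterexamples with prescribed local entropies}\label{sec:ex}

In this section we realize every failure of the formula that Theorem \ref{dichotomy} allows. The examples are deterministic, and $\mathbf L$ is defined as in \eqref{LZcond}.

\begin{thm}\label{examples}
Let $0\le a<\infty$ and $a\le b\le\infty$. There are a connected complete Riemannian manifold $M$, a smooth diffeomorphism $f$ of $M$, and an ergodic probability measure $\mu$ with the following properties.
\begin{enumerate}[\rm(1)]
\item $h_\mu(f)=a$, while $\uh=b$ and $\oh=\infty$ almost everywhere.
\item $\log^+|\dd f|$ and $\log^+|\dd f^{-1}|$ belong to $L^q(\mu)$ for every $q<\infty$.
\item If $b<\infty$, then $\mu(\mathbf L>t)=O(1/t)$ as $t\to\infty$.
\end{enumerate}
\end{thm}

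As in \cite{LZ}, we blow up the metric near a puncture of a torus. There are two new features. Orbits approach the puncture at the regular pace of the golden rotation, which lets us prescribe $\uh$. In addition, the large distortion is confined to a very thin set, which gives (2). Below, $C$ denotes positive constants that may change from line to line.

\subsection{The base flow}
Let $\T=\mathbb R/\mathbb Z$ and $N_0=\T^2\setminus\{0\}$. Let $\psi:N_0\to(0,1]$ be a smooth function that equals the flat distance to $0$ near $0$, and let $\gamma$ be the golden mean. The vector field $\psi\cdot(\gamma,1)$ extends to a Lipschitz field on $\T^2$ that vanishes only at $0$. It therefore generates a complete smooth flow $\phi_t$ on $N_0$, known as a Stepanoff flow \cite{Oxt}.

This flow preserves the probability measure $\nu_0$ with density proportional to $1/\psi$, and
\begin{equation}\label{psi}
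\nu_0(\psi<r)\le Cr,\qquad\Big|\frac{\dd}{\dd t}\log\psi(\phi_tp)\Big|\le C .
\end{equation}
Using the section $\T\times\{0\}$, it is isomorphic to a special flow over the rotation by $\gamma$, with an integrable roof that is at least $1$. So it is ergodic, and it has zero entropy by Abramov's formula \cite{Abr}. All but countably many time-$t$ maps of an ergodic flow are ergodic \cite{PS}. Fix $t_0>0$ such that $f_0=\phi_{t_0}$ is ergodic, and put
\[
R_n(p)=\max_{0\le i<n}\frac1{\psi(f_0^ip)} .
\]

\begin{lemma}\label{approach}
There is $\kappa\in(0,\infty)$ such that, for $\nu_0$-a.e.\ $p$,
\[
\liminf_{n\to\infty}\frac{R_n(p)}n=\kappa,\qquad\limsup_{n\to\infty}\frac{R_n(p)}{n\log n}=\infty .
\]
\end{lemma}

\begin{proof}
The lower limit is $f_0$-invariant, so it is almost everywhere equal to a constant $\kappa\in[0,\infty]$. By \eqref{psi}, $\nu_0(R_n>sn)\le C/s$ for all $n$ and $s>0$. Fatou's lemma then gives $\kappa<\infty$.

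The orbit of almost every $p$ crosses the section successively at points $(y+k\gamma,0)$, $k\ge0$, where the law of $y=y(p)$ is absolutely continuous. By Birkhoff's theorem for the roof function, the $k$-th crossing occurs at time $O(k)$. Write $\|\cdot\|$ for the distance to $0$ in $\T$. The second bound in \eqref{psi} gives an integer $C$ such that, for all large $k$,
\[
R_{Ck}(p)\ge C^{-1}\max_{0\le j\le k}\|y+j\gamma\|^{-1}.
\]
Since $\gamma$ has bounded partial quotients, the points $j\gamma$ with $0\le j\le k$ are $O(1/k)$-dense in $\T$. Hence $\kappa>0$.

Kurzweil's theorem \cite{Kur} states that if $\gamma$ has bounded partial quotients and $(r_k)$ is non-increasing with $\sum r_k=\infty$, then for almost every $y$ we have $\|y+k\gamma\|<r_k$ infinitely often. Taking $r_k=1/(k\log k\log\log k)$ for large $k$ gives the assertion about the upper limit.
\end{proof}

\subsection{Construction of the examples}
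Define a non-decreasing function $F$ on $[1,\infty)$ by
\[
F(y)=\begin{cases}
y/(1+\log y)&\text{if }b=a,\\
(b-a)\,y/(\kappa\log2)&\text{if }a<b<\infty,\\
y^2&\text{if }b=\infty .
\end{cases}
\]
Put $u=1+F(1/\psi)$ and $U_n=\max_{0\le i<n}u\circ f_0^i=1+F(R_n)$. In all three cases, Lemma \ref{approach} gives
\begin{equation}\label{Un}
\liminf_{n\to\infty}\frac{U_n\log2}n=b-a,\qquad\limsup_{n\to\infty}\frac{U_n}n=\infty\qquad\nu_0\text{-a.e.}
\end{equation}
Give $N_0$ the complete metric $K^2\psi^{-6}\mathrm g_{\rm flat}$. Since $F'(y)\le Cy$, we can choose $K$ so large that $|\nabla u|\le1$ in this metric. The maps $f_0^{\pm1}$ have bounded derivatives for the flat metric, and by \eqref{psi} the same is true for the new metric.

Let $f_1$ be an automorphism of the flat torus $\T^2$ with a mixing invariant measure $\nu_1$ of entropy $a$. One can take a Bernoulli measure on a horseshoe of a high power of a hyperbolic automorphism. Put
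\[
N=N_0\times\T^2,\qquad f_N=f_0\times f_1,\qquad\nu=\nu_0\times\nu_1 .
\]
Give $N$ the product metric $\mathrm g_N$, and regard $u$ and $U_n$ as functions on $N$. The system $(f_N,\nu)$ is ergodic with entropy $a$, and $f_N$ is bi-Lipschitz. By Corollary \ref{lip}, both of its local entropies equal $a$ almost everywhere.

Now put
\[
M=N\times\T,\qquad f(p,t)=(f_Np,\,t+\sigma),\qquad\mu=\nu\times\mathrm{Leb}.
\]
We choose $\sigma$ so that no number $e^{2\pi ik\sigma}$ with $k\in\mathbb Z\setminus\{0\}$ is an eigenvalue of $(f_N,\nu)$. This excludes only countably many values. Then $\mu$ is ergodic and $h_\mu(f)=a$.

It remains to define the metric on $M$. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $[-2,2]$ and to $0$ outside $(-3,3)$. For $j\ge1$, let $\varrho_j$ be a smooth probability density on $\T$ that is supported in an arc of length $e^{-\sqrt j}$ and bounded by $2e^{\sqrt j}$. Put
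\[
\mathbf m(p,t)=1+\sum_{j\ge1}\chi(u(p)-j)\,2^j\varrho_j(2^jt),\qquad\mathrm g=\mathrm g_N+\mathbf m^2\,\dd t^2 .
\]
The sum is locally finite, so $\mathrm g$ is smooth. It is complete because $\mathrm g\ge\mathrm g_N+\dd t^2$. Only indices with $|j-u(p)|<3$ contribute, and therefore
\begin{equation}\label{mbounds}
1\le\mathbf m(p,t)\le C\,2^{u(p)}e^{\sqrt{u(p)}},\qquad\mathrm{Leb}\{t:\mathbf m(p,t)\ne1\}\le Ce^{-\sqrt{u(p)}} .
\end{equation}

\subsection{Estimates of the local entropies and the derivative}

\begin{lemma}\label{balls}
For $0<\epsilon\le1$ and $(p,t)\in M$,
\begin{align*}
B_M((p,t),\epsilon)&\supset B_N(p,\epsilon/2)\times B_\T\big(t,\,C^{-1}\epsilon\,2^{-u(p)}e^{-\sqrt{u(p)}}\big),\\
B_M((p,t),\epsilon)&\subset B_N(p,\epsilon)\times B_\T\big(t,\,2^{-u(p)}\big).
\end{align*}
\end{lemma}

\begin{proof}
For the first inclusion, move first along the circle over $p$ and then along $N$, and use \eqref{mbounds}.

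For the second, let $j=\lceil u(p)\rceil$. A path from $(p,t)$ of length less than $\epsilon$ projects into $B_N(p,\epsilon)$, where $|u-j|\le2$. At every point $(p',t')$ of the path we thus have $\mathbf m\ge2^j\varrho_j(2^jt')$. The right side has integral $1$ over every interval of length $2^{-j}$. So the lift of the circle coordinate changes by less than $2^{-j}\le 2^{-u(p)}$ along the path.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
Let $I_n^M(\epsilon)$ and $I_n^N(\epsilon)$ be the negative logarithms of the measures of the Bowen balls of length $n$ and radius $\epsilon$ at $(p,t)$ and at $p$. The rotation is an isometry of $\T$. Applying Lemma \ref{balls} at the times $0,\dots,n-1$ therefore gives
\[
I^N_n(\epsilon)+(U_n-1)\log2\ \le\ I_n^M(\epsilon)\ \le\ I_n^N(\epsilon/2)+U_n\log2+\sqrt{U_n}+\log(C/\epsilon).
\]
Let $\uh_N$ and $\oh_N$ denote the local entropies of $(f_N,\nu)$. By \eqref{Un}, almost everywhere $\oh((p,t),\epsilon)=\infty$ and
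\[
\uh_N(p,\epsilon)+b-a\ \le\ \uh((p,t),\epsilon)\ \le\ \oh_N(p,\epsilon/2)+b-a .
\]
Letting $\epsilon\to0$ proves (1).

The derivative $\dd f$ preserves the orthogonal splitting $TN\oplus T\T$. It equals $\dd f_N$ on the first factor, and it multiplies lengths by $(\mathbf m\circ f)/\mathbf m$ on the second. The same reasoning applies to $f^{-1}$, so
\begin{equation}\label{dfbound}
\log^+|\dd f^{\pm1}|\le C+\log(\mathbf m\circ f^{\pm1}).
\end{equation}
By \eqref{mbounds},
\[
\int_\T(\log\mathbf m(p,t))^q\,\dd t\le C_q\,u(p)^qe^{-\sqrt{u(p)}},
\]
which is bounded uniformly in $p$. Since $\mu$ is invariant, (2) follows.

Finally, $u$ and $f_N$ are Lipschitz, so $u(f_Np')\le u(f_Np)+C$ for $p'\in B_N(p,1)$. Together with \eqref{mbounds} and \eqref{dfbound}, this gives $\mathbf L(p,t)\le Cu(f_Np)$. If $b<\infty$, then $u\le C/\psi$, and (3) follows from \eqref{psi}.
\end{proof}

\end{document}
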